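\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\olp}{\ol{\partial}}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\epsilon}
\newcommand{\Vol}{\on{Vol}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Tv}{T^{\on{vert}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
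\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Smooth deformations of polystable symplectic vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of polystable symplectic vortices on a
fixed curve, with any compact Hamiltonian target, has a smooth global
Kuranishi chart which classifies smooth families.  Neither regularity
nor stability is assumed.  It follows that a polystable vortex has a
universal deformation if and only if it is stable, that the regular
stable locus is canonically a $C^\infty$-orbifold, and that gauged
Gromov-Witten invariants are defined without transversality
hypotheses.  Smoothness refers to a fixed gluing profile.  In the
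holomorphic gluing parameter $t$ the optimal estimate is
$|t|\log(1/|t|)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we remove both hypotheses from a theorem of Gonzalez and
Woodward on deformations of symplectic vortices, and strengthen its
conclusion.  Fix a compact Lie group $G$, an invariant inner product on
$\g$, and a compact Hamiltonian $G$-manifold $(X,\omega,\Phi)$ with an
invariant compatible almost complex structure $J$.  Fix also a compact
connected complex curve $\Sigma$ of genus $g$, an area form
$\Vol_\Sigma$, and a principal $G$-bundle $P \to \Sigma$.  A {\em
vortex} \cite{cgs,mun} is a connection $A$ on $P$ and a section $u$ of
$P(X) = P \times_G X$ with
\begin{equation} \label{vortex}
\olp_A u = 0, \qquad F_A + \Phi(u) \Vol_\Sigma = 0 .
\end{equation}
A {\em polystable vortex} is a vortex together with trees of
holomorphic spheres in fibers of $P(X)$ and $n$ distinct smooth marked
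points, such that every constant sphere has at least three special
points.  It is {\em stable} if its automorphism group is finite, and
{\em strongly stable} if this already holds for the vortex on $\Sigma$.
We call it {\em regular} if the linearization $D_{A,u}$ of the
equations, with the nodal domain held fixed, is surjective.  Regularity
in the sense of \cite{gw} implies this condition.  Polystable vortices
of class $d \in H_2^G(X,\Z)$ form a moduli space $\ol{M}_n(P,X,d)$,
which is compact by Ott \cite{ott}.  The theorem in question is:

\begin{theorem}[Gonzalez-Woodward \cite{gw}] \label{old}
If a polystable vortex is regular and strongly stable, then it has a
universal stratified-smooth deformation.
\end{theorem}

It is also shown in \cite{gw} that these vortices form a
$C^1$-orbifold, in a way that depends on choices.  In general the moduli
space is not regular, and one needs a virtual fundamental class.
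Mundet i Riera \cite{mun} anticipated such a construction, and Woodward
\cite{wo} works with algebraic virtual classes for projective targets.
On the symplectic side there are invariants for aspherical targets
\cite{cgms}, for certain circle actions \cite{mun}, and for monotone
targets after modifying the equations (see the introduction of
\cite{ott}).  Tian and Xu \cite{tx} construct virtual cycles for the
gauged linear sigma model in a geometric phase.  We know of no earlier
construction for general $G$ and $X$.

We call a family of polystable vortices {\em smooth} if the underlying
holomorphic bundles vary smoothly, the remaining data are continuous
and are smooth away from the nodes, and each gluing parameter has the
form $e^{-1/|w|^2} w/|w|$ with $w$ smooth; see Definition
\ref{families}.  Our main result is as follows.

\begin{theorem} \label{main}
For any $\Sigma,P,X,J,n,d$ as above there are a compact connected Lie
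group $K$, a smooth $K$-manifold $T$, a finite-dimensional
representation $V$, a smooth equivariant map $\kappa: T \to V$ with
compact zero set $Z$, and an equivariant family of polystable vortices
over $Z$, with the following properties.
\begin{enumerate}
\item[(a)] For any manifold $S$, pull-back gives an equivalence from the
groupoid of principal $K$-bundles $F \to S$ with a smooth equivariant
map $F \to T$ with image in $Z$, to the groupoid of smooth families of
$n$-marked polystable vortices of class $d$ over $S$.  The same holds
for continuous maps and families over metrizable spaces.  In particular
$Z/K$ is homeomorphic to $\ol{M}_n(P,X,d)$, and the stabilizers are the
automorphism groups.
\item[(b)] At each point of $Z$ the cokernel of $\d\kappa$ is a quotient
of the cokernel of $D_{A,u}$.
\item[(c)] The virtual bundle $TT - V - \fk$ is canonically oriented, of
rank
$$ \delta = (1-g)(\dim X - 2 \dim G) + 2 (c_1^G(TX),d) + 2n .$$
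The evaluation maps to $[X/G]$ and the forgetful map to the space
$\ol{M}_n(\Sigma)$ of stable marked domains extend smoothly to $T$.
\item[(d)] Up to oriented equivalence, $(K,T,V,\kappa)$ does not depend
on the choices made in its construction.
\end{enumerate}
\end{theorem}

\noindent Equivalence is defined in Step 7 of Section \ref{chart}.  The
theorem has a local and a global consequence.

\begin{corollary} \label{local}
Every polystable vortex has a versal smooth deformation.  Its base is
the zero set of a smooth germ between finite-dimensional
representations of the automorphism group, and is a manifold if the
vortex is regular.  A universal deformation exists if and only if the
vortex is stable.  The regular stable locus is canonically an oriented
$C^\infty$-orbifold.
\end{corollary}

\begin{corollary} \label{virtual}
Suppose that all polystable vortices of class $d$ are stable.  Then
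$\ol{M}_n(P,X,d)$ has a canonical rational virtual fundamental class of
degree $\delta$.  The resulting gauged Gromov-Witten invariants
$$ H_G^*(X,\Q)^{\otimes n} \otimes H^*(\ol{M}_n(\Sigma),\Q) \to \Q $$
are constant along smooth paths of data $(\omega,\Phi,J,\Vol_\Sigma)$ on
which all polystable vortices of class $d$ remain stable.
\end{corollary}

The word ``canonically'' refers to the gluing profile above, which is
fixed once and for all.  One would prefer to use the holomorphic gluing
parameter itself.  This is impossible even in class $C^1$, and the loss
is exactly one logarithm.

\begin{theorem} \label{sharp}
Let $C_t$, $t \in \C$ small, be a holomorphic deformation of the domain
of a regular polystable vortex.  Then the vortex has a continuous
deformation with domains $C_t$ which, in suitable gauges, differs from
it by $O(|t| \log(1/|t|))$ on compact sets away from the nodes.  There
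is a regular stable vortex, with $G$ trivial and one node $xy = t$, all
of whose continuous deformations with domains $C_t$ differ from it by at
least $c |t| \log(1/|t|)$ on a fixed such set, for some $c > 0$ and all
small $t$.
\end{theorem}

It is customary to regard $u$ as a holomorphic curve for an almost
complex structure depending on $A$.  This is awkward, because the
curvature of $A$ does not vary continuously when a bubble forms.  Our
main observation is that the connection can be made part of the curve.
To each holomorphic $G_\C$-bundle $Q$ we associate an almost complex
manifold $Y_Q$, whose stable maps of degree one over $\Sigma$ are
exactly the polystable vortices with holomorphic bundle $Q$
(Proposition \ref{reduction}).  No gauge fixing is then needed.

The rest of the proof adapts ideas from the theory of stable maps.
Framings, equivariant perturbations and the comparison by double
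framings come from the global Kuranishi charts of Abouzaid-McLean-Smith
\cite{ams1,ams2} and Hirschi-Swaminathan \cite{hs}.  There the
thickening is a topological manifold, smooth relative to a base in the
sense of Swaminathan \cite{sw}, and \cite{ams1,ams2} smooth it by
abstract smoothing theory.  That a gluing profile turns exponential
decay into smoothness is due to Fukaya-Oh-Ohta-Ono \cite{fooo} and
Hofer-Wysocki-Zehnder \cite{hwz}.  Treating the neck through its
boundary values follows Robbin-Ruan-Salamon \cite{rrs}, who consider
integrable targets.  We prove the gluing estimates that we use.  We do
not treat wall-crossing, or the comparison with the algebraic
invariants.

\section{Deformations of domains}

In the first part of this section we define smooth families of nodal
curves.  In the second we rigidify the domains of polystable vortices.

\subsection{Smooth families of nodal curves}

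Near a node, a holomorphic family of nodal curves is given by an
equation $xy = t$.  The {\em gluing parameter} $t$ is a holomorphic
function on the base, unique up to a nowhere vanishing factor.  Let
$$ \rho(w) = e^{-1/|w|^2} w/|w|, \qquad \rho(0) = 0 .$$
This is a smooth homeomorphism from $\C$ to the open unit disk, and a
diffeomorphism away from $0$.  A smooth complex function on a manifold
is {\em soft} if near each of its zeros it equals $\rho \circ w$ with
$w$ smooth.

\begin{lemma} \label{soft}
The product of a soft function with a nowhere vanishing smooth function
is soft.
\end{lemma}

\begin{proof}
We have $a \rho(w) = \rho(w')$ for
$w' = w \, (a/|a|) \, (1 - |w|^2 \log|a|)^{-1/2}$.
\end{proof}

Suppose that the gluing parameters $t_1,\dots,t_m$ of the nodes of each
fiber are part of a coordinate system on the base $B$.  Replace each
coordinate $t_j$ by $\rho^{-1}(t_j)$.  By Lemma \ref{soft} the resulting
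charts are smoothly compatible, and define a manifold $B^\rho$.  A map
to $B^\rho$ is smooth if and only if it is smooth as a map to $B$ and
pulls back the gluing parameters to soft functions.

A {\em domain} is a connected nodal curve $C$ of arithmetic genus $g$
with a holomorphic map $v: C \to \Sigma$ of degree one and $n$ distinct
smooth marked points.  It consists of a {\em principal component} $C_0
\cong \Sigma$ and trees of spheres, the {\em bubbles}.  After adding
markings, a domain becomes a point of a Fulton-MacPherson space
$\ol{M}_{n+k}(\Sigma)$ \cite{fm}.  This is a complex manifold on which
the gluing parameters are part of a coordinate system.  These spaces
form a smooth atlas for the stack of domains, which has complex
dimension $n$.

\begin{definition}
A {\em smooth family} of nodal curves, or of domains, over a manifold
$S$ is locally the pull-back of a holomorphic family by a smooth map
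under which all gluing parameters become soft.  The complement of the
nodes in the total space is then a manifold.  A {\em smooth family of
maps} is a continuous map on the total space which is smooth away from
the nodes.  Isomorphisms are the fiberwise isomorphisms which are
smooth in this sense.  {\em Continuous families} are defined likewise,
using continuous maps.
\end{definition}

\subsection{Framed domains} \label{framed}

Fix an integer $M > g$ and a line bundle $L_0 \to \Sigma$ of degree $M +
g$.  A {\em weight} on a domain assigns integers $m_i \ge 0$ with sum
$M$ to the components $C_i$, such that $m_0 > g$ and each component with
$m_i = 0$, called a {\em ghost}, has at least three special points.
Nearby domains inherit a weight, by adding the weights of components
that merge.  Let $\Delta$ consist of $m_i$ smooth points on each bubble
$C_i$, and set
$$ L = \mathcal{O}(\Delta) \otimes v^* ( L_0(- v_* \Delta)) .$$
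Up to isomorphism $L$ is independent of $\Delta$, and the formula works
locally in families.  The degree of $L$ is $m_i$ on a bubble and $m_0 +
g \ge 2g+1$ on $C_0$.  So $L|C_i$ is generated by its $m_i + 1$
independent sections, and is very ample if $m_i > 0$.

\begin{lemma} \label{span}
The bundle $L$ is generated by sections, $h^0(L) = M+1$ and $h^1(L) =
0$.  Let $f: C \to \bP^M$ be given by a basis of sections.  If $C'$ is a
non-empty union of components of total weight $m'$, then the projective
span of $f(C')$ has dimension at least $m'$.  Distinct non-ghost
components have distinct images.
\end{lemma}

\begin{proof}
Choose a point $p \in C'$ and orient the dual tree away from a component
containing $p$.  Each component then has an entry point, which is $p$ or
a node.  The sections of $L|C_i$ vanishing at the entry point form a
space of dimension $m_i$.  They extend to $C$, and may be extended by
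zero on all components that do not lie beyond $C_i$.  Together with a
section that is non-zero at $p$, they give a triangular basis of
$H^0(C,L)$.  The last section and those belonging to components of $C'$
remain independent on $C'$.  Taking $C' = C_j$, a section belonging to
another non-ghost component $C_i$ vanishes on $C_j$ but not on $C_i$.
Finally $h^1(L) = 0$ by Riemann-Roch.
\end{proof}

We call such a map $f$ a {\em framing}.  The map $(v,f)$ is a stable map
to $\Sigma \times \bP^M$.  It embeds each non-ghost component, with
distinct images, and so has no automorphisms.  Framings form a principal
$PGL_{M+1}$-bundle over the stack of weighted domains, which is \'etale
over the stack of domains.  Hence framed weighted domains are
parametrized by a complex manifold $B''$, on which the gluing parameters
are part of a coordinate system.  It is Hausdorff because it injects
into the moduli space of stable maps.

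For a smooth family of weighted domains over $S$, the framings form a
principal bundle over $S$ with a smooth equivariant map to $(B'')^\rho$.
The smooth structure on this bundle does not depend on the local
presentation of the family.  Indeed, a linear map preserving every line
of a connected spanning set of lines is scalar.  So the matrix relating
two framings $f,f'$ is, up to scale, the only solution of the linear
conditions $a f(p) \subset f'(p)$ at finitely many smooth points $p$.  It
is therefore smooth if $f$ and $f'$ are smooth families.  The same
applies to continuous families.

We reduce the group to $PU(M+1)$ by balancing, as in \cite{bly,don}.
Let $m$ be a non-negative two-form on $C$ with integral $m_i$ over
$C_i$, and put
\begin{equation} \label{beta2}
\beta''(f) = \int_C \left( \frac{f f^*}{|f|^2} - \frac{I}{M+1} \right) m
\ \in \ i\,\mathfrak{su}(M+1) .
\end{equation}

\begin{lemma} \label{balance}
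On the set of framings of a weighted domain, $\beta''$ vanishes
transversally along exactly one $PU(M+1)$-orbit.
\end{lemma}

\begin{proof}
Up to a factor, $\beta''(af)$ is the gradient of $\Psi(a) = \int \log
(|af|^2/|f|^2)\, m$ on the symmetric space $SU(M+1) \backslash
SL_{M+1}$.  It suffices to show that along each geodesic $e^{\tau\xi}$
through any framing, $\Psi$ has positive second derivative and positive
slope at infinity.  Here $\xi \neq 0$ is Hermitian and traceless.  The
second derivative is four times the integral of the variance of $\xi$ in
the state $f$.  If it vanished, each non-ghost component would map to an
eigenspace of $\xi$.  This is impossible, as $f(C)$ is connected and
spans.

Let $\xi_1 \le \dots \le \xi_{M+1}$ be the eigenvalues, and $\mu_k$ the
mass of the preimage of the span of the first $k$ eigenvectors.  By
Lemma \ref{span}, $\mu_k \le k-1 < kM/(M+1)$ for $k \le M$.  Half the
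slope at infinity is
$$ M \xi_{M+1} - \sum_{k=1}^M (\xi_{k+1} - \xi_k) \mu_k > M \xi_{M+1} -
\frac{M}{M+1} \sum_{k=1}^M k (\xi_{k+1} - \xi_k) = 0 . \qedhere $$
\end{proof}

\section{Deformations of holomorphic maps from curves}

In this section we describe holomorphic maps near a nodal one as the
zeros of a smooth map between Banach spaces which do not depend on the
gluing parameters.  Throughout, $p > 2$ is fixed.

\subsection{Holomorphic maps on a neck}

For $|t| < 1/100$ let
$$ N_t = \{ (x,y) \in \C^2 : xy = t, \ |x| \le 1, \ |y| \le 1 \} ,$$
with the metric induced from $\C^2$.  On continuous maps $u: N_t \to
\C^k$ we use the norm $\Vert u \Vert_{1,p} = \sup |u| + \Vert \d u
\Vert_{L^p}$.  The boundary consists of the circles $|x| = 1$ and $|y| =
1$, so the space $W^{1-1/p,p}$ of boundary values does not depend on
$t$.  Let $\Pi$ be the bounded projection on this space which keeps the
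Fourier modes $x^j$, $j \ge 0$, on the first circle and $y^j$, $j > 0$,
on the second.  Its image $\cH$ consists of the pairs $h = (h_+,h_-)$ of
holomorphic $W^{1,p}$ functions on the disk with $h_-(0) = 0$.

\begin{lemma} \label{linear}
The map $(\olp,\Pi): W^{1,p}(N_t) \to L^p \oplus \cH$ is an isomorphism.
It and its inverse are bounded independently of $t$.
\end{lemma}

\begin{proof}
Only the inverse needs discussion, and injectivity follows from Laurent
expansion.  The metric dominates $|\d x|^2$ and $p \ge 2$.  So pulling
back a function from the $x$-disk to $N_t$ does not increase its norm,
and likewise for $y$.  Given a $(0,1)$-form $\eta$, let $\xi_+$ be the
Cauchy transform in the $x$-plane of its restriction to $|x| \ge |y|$.
Define $\xi_-$ in the same way in the $y$-plane, using $|y| \ge |x|$.  On
these two halves the metric is comparable to $|\d x|^2$ and $|\d y|^2$
respectively.  By the Calder\'on-Zygmund inequality, $\xi_\pm$ are
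bounded in $W^{1,p}$ of the disk by $c\Vert \eta \Vert_{L^p}$.  The
function $\xi_+$ is holomorphic for $|x| < |t|^{1/2}$ and for $|x| > 1$,
and vanishes at infinity, so $\Pi \xi_+ = 0$.  Similarly $\Pi(\xi_- -
\xi_-(0)) = 0$.  Hence
\begin{equation} \label{solution}
u = h_+(x) + \xi_+(x) + h_-(y) + \xi_-(y) - \xi_-(0)
\end{equation}
satisfies $\olp u = \eta$ and $\Pi u = h$.
\end{proof}

For an almost complex structure on $\C^k$ close to the standard one, the
Cauchy-Riemann equation has the form
\begin{equation} \label{cr}
\olp u = q_\lambda(u) \ol{\partial u} ,
\end{equation}
where $q_\lambda(u)$ is a complex matrix.  We allow a finite-dimensional
parameter $\lambda$, and assume that all derivatives of $q$ in
$(\lambda,u)$ are bounded.  For $0 < r < 1$ let $A_r$ be the disjoint
union of the annuli $r \le |x| \le 1$ and $r \le |y| \le 1$.

\begin{proposition} \label{neck}
For any $R > 0$ there is $\eps > 0$ with the following property.  Suppose
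that $|q|, |\d_u q| \le \eps$.  Then for $\Vert h \Vert < R$ equation
\eqref{cr} has a unique solution $U = U(t,\lambda,h) \in W^{1,p}(N_t)$
with $\Pi U = h$, and $\Vert U \Vert_{1,p} \le c \Vert h \Vert$.
Moreover:
\begin{enumerate}
\item[(a)] The linearized equation together with $\Pi$ is an
isomorphism.  The solution is Lipschitz in $(\lambda,h)$ uniformly in
$t$, and jointly continuous in $(t,\lambda,h)$ and the point of $N_t$.
\item[(b)] Put $t = \rho(w)$.  For $|t| < r^2/16$ the restriction $U|A_r
\in W^{1,p}(A_r)$ is a smooth function of $(w,\lambda,h)$.  So is
$\int_{N_t} U^* \Omega_\lambda$, for any smooth family of two-forms
$\Omega_\lambda$.  In the interior of the neck and away from the node,
$U$ is jointly smooth in $(w,\lambda,h)$ and the point.
\item[(c)] Suppose that $U(0,\lambda,h) = (u_+,u_-)$ is smooth up to the
boundary, and let $u^t = u_+(x) + u_-(y) - u_+(0)$ on $N_t$.  Then
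$U(t,\lambda,h) - u^t$ is $O(|t| \log(1/|t|))$, uniformly and in each
$W^{1,p}(A_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants below are independent of $t$.  Since $|q| \le \eps$, Lemma
\ref{linear} shows that every solution satisfies $\Vert u \Vert_{1,p}
\le c \Vert \Pi u \Vert$.  On the ball of radius $2cR$ the map $u \mapsto
q_\lambda(u) \ol{\partial u}$ has derivative $O(\eps)$.  The contraction
principle gives existence, uniqueness, the isomorphism and the Lipschitz
bound.  By \eqref{solution}, $U$ is the sum of a function of $x$ and a
function of $y$, both bounded in $W^{1,p}$ of the disk.  Along a
convergent sequence of parameters these functions subconverge weakly and
uniformly.  The limit is a solution with the limiting value of $\Pi$, so
uniqueness gives the continuity in (a).

For (b), fix $t_0 \neq 0$ and write $t = t_0 e^\tau$ with $\tau \in \C$
small.  Let $\chi$ be a cutoff function equal to $1$ on $[0,1/2]$ and to
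$0$ on $[2,\infty)$.  Define $\Psi_\tau: N_{t_0} \to N_t$ by
$$ x \mapsto x \exp\big(\tau \chi(|x|/|t_0|^{1/2})\big) .$$
Outside the {\em middle annulus} $1/2 \le |x|/|t_0|^{1/2} \le 2$ it
preserves $x$ on one side and $y$ on the other.  In the coordinate
$\log(x/|t_0|^{1/2})$ it is independent of $t_0$.  So $u =
U(t,\lambda,h) \circ \Psi_\tau$ solves an equation on $N_{t_0}$,
$$ \cP(\tau,\lambda,u) := \olp u - q_\lambda(u) \ol{\partial u} -
a(\tau,\lambda,u) \d u = 0, \qquad \Pi u = h .$$
Here $a$ is a pointwise linear map which is supported in the middle
annulus, vanishes for $\tau = 0$, and has uniformly bounded derivatives
in $(\tau,\lambda,u)$.  Thus $\cP: W^{1,p} \to L^p$ has uniformly bounded
derivatives of all orders on bounded sets.  By the implicit function
theorem, $u$ is a smooth function of $(\tau,\lambda,h)$ with uniformly
bounded derivatives.

Fix $2 < p' < p$ and let $\alpha = 1/p' - 1/p$.  For small $\eps$ the
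operator $\mathcal{L} = (D_u\cP,\Pi)$ is invertible for both exponents.
Its inverse has uniformly bounded derivatives in $(\tau,\lambda,h)$.  Let
$\dot{u}$ be the derivative of $u$ in a real direction of $\tau$, and
$\dot{\cP}$ the corresponding partial derivative of $\cP$, evaluated at
$u$.  Then
$$ \dot{u} = - \mathcal{L}^{-1}(\dot{\cP},0) .$$
The form $\dot{\cP}$ and all its derivatives in $(\tau,\lambda,h)$ are
bounded in $L^p$ and supported in the middle annulus, which has area
$O(|t_0|)$.  By H\"older's inequality they are $O(|t_0|^\alpha)$ in
$L^{p'}$.  By the Leibniz rule, $\dot{u}$ and all its derivatives are
$O(|t_0|^\alpha)$ in $W^{1,p'}$, and in particular uniformly.  To recover
the exponent $p$, let $\chi_r$ be a cutoff function equal to $1$ on $A_r$
and supported in $A_{r/2}$.  Then $\mathcal{L}(\chi_r \dot{u}) =
([D_u\cP,\chi_r]\dot{u},0)$, and the commutator has order zero.  So the
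same bounds hold in $W^{1,p}(A_r)$.

Let $\mathcal{R}$ denote either $U|A_r$ or $\int U^*\Omega_\lambda$.  The
first is unchanged by $\Psi_\tau$.  The second is invariant under
$\Psi_\tau$, and is a smooth function on $W^{1,p'}$ with uniformly
bounded derivatives on bounded sets.  We conclude that every derivative
of $\mathcal{R}$ in $(\log t,\lambda,h)$ which involves $\log t$ at least
once is $O(|t|^\alpha)$.  Hence as $t \to 0$, $\mathcal{R}$ and its
derivatives in $(\lambda,h)$ converge at rate $|t|^\alpha$ to a limit
independent of $\arg t$.  By (a) the limit is the value at $t = 0$; for
the integral we also use that the region $|x|,|y| \le r$ contributes
$O(r^{2-4/p})$.  The derivatives of $\log \rho(w)$ grow like powers of
$1/|w|$, while $|t|^\alpha = e^{-\alpha/|w|^2}$.  So all derivatives of
$\mathcal{R}(\rho(w),\lambda,h) - \mathcal{R}(0,\lambda,h)$ tend to zero
as $w \to 0$, and $\mathcal{R}$ is smooth.  Joint smoothness follows by
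interior elliptic regularity, applied to $U|A_r$ near $w = 0$ and to $U
\circ \Psi_\tau$ elsewhere.

For (c), cut $N_t$ into $O(\log(1/|t|))$ annuli of modulus about one.
For a one-form $\eta$, let $\Vert \eta \Vert_*$ be the sum of its
$L^p$-norms on these annuli in the metric $|\d x/x|$.  Summing a
geometric series gives $\Vert \eta \Vert_* \le c \Vert \eta
\Vert_{L^p}$.  Suppose that $\eta$ is supported in one annulus.  Its
Cauchy transform in the $x$-plane is annihilated by $\Pi$ and bounded by
$c \Vert \eta \Vert_*$, and its derivative in the metric $|\d x/x|$
decays exponentially away from that annulus.  Summing over the annuli,
\begin{equation} \label{star}
\sup|\zeta| + \Vert \d \zeta \Vert_* \le c ( \Vert \olp \zeta \Vert_* +
\Vert \Pi \zeta \Vert ) \qquad \text{for } \zeta \in W^{1,p}(N_t).
\end{equation}
The error $\eta = \olp u^t - q(u^t) \ol{\partial u^t}$ is bounded
pointwise by $c(|y| |\d x| + |x| |\d y|) = 2c |t| |\d x/x|$.  So $\Vert
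\eta \Vert_* = O(|t| \log(1/|t|))$.  The difference $\zeta = U - u^t$
satisfies $\Pi \zeta = O(|t|)$ and
$$ \olp \zeta = q(U) \ol{\partial \zeta} + (q(U) - q(u^t)) \ol{\partial
u^t} - \eta .$$
For small $\eps$ the first two terms are absorbed by the left side of
\eqref{star}.
\end{proof}

\subsection{Smooth families of holomorphic lifts}

Let $C_s$, $s \in S$, be a smooth family of nodal curves, and $\phi_s:
C_s \to W$ a smooth family of holomorphic maps to a complex manifold.
Let $\pi: Y \to W$ be a submersion.  Let $J_\lambda$, $\lambda \in
\Lambda$, be a smooth family of almost complex structures on $Y$ for
which $\pi$ is holomorphic.  Put
$$ \cM = \{ (s,\lambda,u) : u: C_s \to Y \text{ is
$J_\lambda$-holomorphic}, \ \pi \circ u = \phi_s \} ,$$
with the topology of uniform convergence, that is, Hausdorff convergence
of graphs.  A map from a manifold to $\cM$ is {\em smooth} if it is
smooth to $S \times \Lambda$ and defines a smooth family of maps.
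Linearizing with $s$ fixed gives a Fredholm operator
$$ \ti{D}_u: T_\lambda \Lambda \oplus W^{1,p}(C_s,u^* \Tv Y) \to
L^p(C_s, \Lambda^{0,1} \otimes u^* \Tv Y) ,$$
where sections are continuous at the nodes.

\begin{proposition} \label{lifts}
\begin{enumerate}
\item[(a)] The set where $\ti{D}_u$ is surjective is open in $\cM$.  It
has a unique manifold structure whose smooth maps are those just defined.
Its projection to $S$ is a submersion with vertical tangent spaces $\ker
\ti{D}_u$.
\item[(b)] Let $\Omega_\lambda$ be a smooth family of two-forms on $Y$.
Then $\int_{C_s} u^* \Omega_\lambda$ is continuous on $\cM$, and its
composition with any smooth map to $\cM$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
We work near an arbitrary point $(s_0,\lambda_0,u)$.  At the image of
each node choose coordinates $\C^{k'} \times \C^{k''}$ on $Y$, such that
the first factor gives holomorphic coordinates on $W$ and
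$J_{\lambda_0}$ is standard at the origin.  The equation takes the form
\eqref{cr}, and the first $k'$ rows of $q$ vanish.  Dilate the
coordinates and cut off $q$ outside the unit ball, so that Proposition
\ref{neck} applies for $\lambda$ near $\lambda_0$.  Then dilate the
coordinates $x,y$ at the node, so that $u$ and all solutions with nearby
boundary data map the neck into the unit ball.  After shrinking $S$, the
curve $C_s$ is the union of necks $N_{t(s)}$, with $t$ soft, and a fixed
compact surface $C^\circ$ with a complex structure depending smoothly on
$s$.

Using fiberwise exponential maps, parametrize the lifts of
$\phi_s|C^\circ$ near $u$ as $u_{s,\xi}$, where $\xi$ lies in a
neighborhood $\cU$ of zero in $W^{1,p}(C^\circ,u^*\Tv Y)$.  Define
\begin{equation} \label{model}
\cF(s,\lambda,\xi) = \Big( \olp_{J_\lambda} u_{s,\xi}, \ \big( u_{s,\xi}
- U(t(s),\lambda,\Pi u_{s,\xi}) \big) | \partial C^\circ \Big) ,
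\end{equation}
with one boundary term for each node.  The first entry is a vertical
$(0,1)$-form, which we transport to a fixed bundle.  The second lies in
$\ker \Pi$, and its $\C^{k'}$-component vanishes because $\phi_s$ is
holomorphic on the neck.  So $\cF$ takes values in a fixed Banach space.
It is smooth by Proposition \ref{neck}(b).

A zero of $\cF$ glues to a $W^{1,p}$ solution on $C_s$, which is smooth
on each component.  Conversely, uniform convergence in $\cM$ implies
smooth convergence near $C^\circ$, and then the restriction to each neck
is $U$ by uniqueness.  Together with Proposition \ref{neck}(a), this
identifies a neighborhood in $\cM$ homeomorphically with the zero set of
$\cF$.  A smooth map to $\cM$ is smooth into $S \times \Lambda \times
\cU$, by restriction to $C^\circ$.  The converse follows from
Proposition \ref{neck}(b) and elliptic regularity across $\partial
C^\circ$.  Proposition \ref{neck}(b) also gives part (b).

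At any zero of $\cF$, view a section on $C_s$ as a pair of sections on
$C^\circ$ and on the necks with equal boundary values.  By Proposition
\ref{neck}(a), the section on the necks is determined by its image under
the linearized operator and by $\Pi$.  Eliminating it shows that
$\ti{D}_u$ and the derivative of $\cF$ in $(\lambda,\xi)$ have isomorphic
kernels and cokernels.  Part (a) now follows from the implicit function
theorem.
\end{proof}

\section{Deformations of symplectic vortices}

\subsection{Vortices as holomorphic maps}

Let $G_\C$ be the complexification of $G$.  A connection on $P$ makes $P
\times_G G_\C$ a holomorphic bundle.  Let $Q \to \Sigma$ be any
holomorphic $G_\C$-bundle of this topological type.  Let $\on{Con}(Q) \to
\Sigma$ be the affine bundle whose sections are the connections on $Q$
compatible with its holomorphic structure.  Define
$$ \hat{Y}_Q = (\on{Con}(Q) \times_\Sigma Q) \times \g \times X, \qquad
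Y_Q = \hat{Y}_Q/G ,$$
where $G$ acts diagonally on $Q \times \g \times X$.  A section of $Y_Q
\to \Sigma$ consists of a compatible connection on $Q$, a reduction $P'
\subset Q$ to $G$, and sections of $P'(\g)$ and $P'(X)$.

In a local holomorphic coordinate and trivialization, a point of
$\hat{Y}_Q$ is $(z,\theta,\gamma,\psi,x) \in \C \times \g_\C \times G_\C
\times \g \times X$.  There is a tautological $\g_\C$-valued one-form
$$ \Theta = \gamma^{-1} \d \gamma + \Ad_{\gamma^{-1}} \theta \, \d z =
\mu + i \nu ,$$
with $\mu,\nu$ valued in $\g$.  The form $\mu$ is a connection on
$\hat{Y}_Q \to Y_Q$, and $\nu$ is horizontal and equivariant.  Write
$\Vol_\Sigma = a \, \d \ol{z} \wedge \d z$ and put
$$ \alpha = \d \theta + a \Ad_\gamma(\Phi(x) - i \psi) \, \d \ol{z} .$$
Since $F_\Theta = \d\Theta + \frac12 [\Theta \wedge \Theta] =
\Ad_{\gamma^{-1}} \d\theta \wedge \d z$, we have
\begin{equation} \label{alpha}
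\Ad_{\gamma^{-1}} \alpha \wedge \d z = F_\Theta + (\Phi(x) - i \psi)
\Vol_\Sigma .
\end{equation}
The horizontal equivariant forms
$$ \d z, \qquad \alpha, \qquad \d_\mu \psi + i \nu, \qquad \d_\mu x $$
identify each tangent space of $Y_Q$ with $\C \oplus \g_\C \oplus \g_\C
\oplus T_x X$.  We give $Y_Q$ the almost complex structure for which they
are complex linear, using $J$ on the last summand.  The right side of
\eqref{alpha} is globally defined, so this structure does not depend on
the coordinate or the trivialization.  It is natural in $Q$, and the
projection to $\Sigma$ is holomorphic.

\begin{proposition} \label{reduction}
The groupoid of polystable vortices is equivalent to the groupoid of
pairs $(Q,\ti{u})$, where $Q$ is a holomorphic bundle as above and
$\ti{u}: C \to Y_Q$ is a marked stable map of genus $g$ and of degree one
over $\Sigma$.
\end{proposition}

\begin{proof}
Let $\ti{u}$ be such a map and $v$ its projection to $\Sigma$.  Pull back
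the bundle $\hat{Y}_Q \to Y_Q$ and the forms above to a component of $C$.
The $(1,0)$-forms on a curve are those of the form $\zeta + i {*\zeta}$
with $\zeta$ real.  So holomorphicity gives
\begin{equation} \label{extended}
F_\Theta + (\Phi(u) - i \psi) \, v^*\Vol_\Sigma = 0, \qquad \nu = * \d_\mu
\psi, \qquad \olp_\mu u = 0 ,
\end{equation}
where $u$ is the $X$-component.  On the principal component these
equations are equivalent to holomorphicity.  The imaginary part of
$F_\Theta$ is $\d_\mu \nu$.  Hence $\d_\mu {*\d_\mu \psi} = \psi \, v^*
\Vol_\Sigma$, and on each component
$$ 0 = \int \d \langle \psi, * \d_\mu \psi \rangle = \int \langle \d_\mu
\psi \wedge * \d_\mu \psi \rangle + |\psi|^2 \, v^* \Vol_\Sigma .$$
It follows that $\nu = 0$ and $\d_\mu \psi = 0$ everywhere, and that $\psi
= 0$ on the principal component.  By continuity $\psi = 0$ on $C$.

On the principal component, $\Theta = \mu$ is therefore a connection $A$
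on the reduction $P' \cong P$.  It induces the holomorphic structure of
$Q$, and \eqref{extended} becomes \eqref{vortex}.  On a bubble $z$ is
constant, so $\theta$ is holomorphic and thus constant.  The coset $\gamma
G$ is constant because $\nu = 0$.  So the bubble is a $J$-holomorphic
sphere in a fiber of $P'(X)$.

Conversely, a polystable vortex determines $Q = P \times_G G_\C$, the
reduction $P$, the connection $\Theta = A$ and $\psi = 0$, and hence a
holomorphic map $\ti{u}$.  The stability conditions agree.  Isomorphisms
also correspond, since a holomorphic isomorphism preserving the reductions
and the connections is a gauge transformation.
\end{proof}

\begin{definition} \label{families}
A {\em smooth family of polystable vortices} over a manifold $S$ consists
of a smooth family of domains $C_s$, a smooth $G_\C$-bundle on $S \times
\Sigma$ with a smooth family of holomorphic structures $Q_s$, and a smooth
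family of stable maps $\ti{u}_s: C_s \to Y_{Q_s}$ over the maps $v_s$.  An
isomorphism is an isomorphism of the families of domains and a smooth
fiberwise holomorphic isomorphism of the bundles, which together
intertwine the maps.

A {\em continuous family} is locally given by a continuous family of
domains, connections $A_s$ on $P$ varying continuously in $C^0$, and a
continuous family of maps $u_s: C_s \to P(X)$, such that each fiber is a
polystable vortex.  The convergent sequences in $\ol{M}_n(P,X,d)$ are the
continuous families over $\{0\} \cup \{1/i : i \ge 1\}$.
\end{definition}

For families of fixed combinatorial type, smoothness has its usual
meaning.  In general one cannot ask that $A_s$ be smooth on $S \times
\Sigma$, since $\Phi(u_s)$ need not be continuous there.

\subsection{Constructing the chart} \label{chart}

We now prove Theorem \ref{main}.

\step{Step 1: Framed bundles}

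Fix a faithful unitary representation $\C^r$ of $G$ and let $c_0 =
\max|\Phi|$.  For a Hermitian holomorphic line bundle $L_1 \to \Sigma$,
put $\cE_Q = Q(\C^r) \otimes L_1$.  We choose $L_1$ with large constant
positive curvature.  Suppose that $Q$ is defined by a $W^{1,p}$ connection
on $P$ with $|F_A| \le c_0$.  Such a connection is complex gauge
equivalent to a smooth one \cite[Section 14]{ab}.  By Serre duality and the
Bochner formula, $H^1(\cE_Q(-z)) = 0$ for all $z \in \Sigma$.  So $\cE_Q$
is generated by its sections and $H^1(\cE_Q) = 0$.  We call any $Q$ with
these two properties {\em admissible}.  The dimension $N$ of $H^0(\cE_Q)$
is then fixed.

Let $B'$ be the space of admissible bundles $Q$ together with a basis
$\sigma_1,\dots,\sigma_N$ of $H^0(\cE_Q)$.  We use the standard facts that
the stack of $G_\C$-bundles on $\Sigma$ is a smooth algebraic stack of
dimension $(g-1) \dim G$, and that its map to the stack of vector bundles
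is schematic and separated; see \cite{wang}.  The space $B'$ is a principal
$GL_N$-bundle over an open substack, and is separated over a Quot scheme.
So it is a Hausdorff complex manifold.  It carries an equivariant
holomorphic family $Q_b$, and $T_b B' \to H^1(\Sigma,\on{ad} Q_b)$ is
surjective.  The manifolds $Y_{Q_b}$ form an equivariant fiber bundle $\cY
\to B' \times \Sigma$.

\begin{lemma} \label{bundles}
\begin{enumerate}
\item[(a)] A smooth family of admissible bundles is locally pulled back
from $B'$ by a smooth map.
\item[(b)] Let $A_s$ be $W^{1,p}$ connections on $P$ with $|F_{A_s}| \le
c_0$, varying continuously in $L^p$.  Locally in $s$ there are a continuous
map $b(s)$ to $B'$ and holomorphic isomorphisms $(P \times_G
G_\C,\olp_{A_s}) \to Q_{b(s)}$ varying continuously in $W^{1,p}$.  The
connections $\Theta_s$ on $Q_{b(s)}$ obtained from $A_s$ are locally bounded
in $W^{1,p}$ and vary continuously in $C^0$.
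\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize the family $Q_b$ smoothly near a point $b_0$, obtaining operators
$\olp_b$ on a fixed bundle.  Consider the map $(k,b) \mapsto k \cdot
\olp_b$, where $k$ is a complex gauge transformation of class $W^{1,p}$ and
the target is the space of operators of class $L^p$.  It is smooth.  Its
derivative at $(1,b_0)$ is surjective with finite-dimensional kernel, so it
has a smooth local right inverse.  This gives the maps to $B'$ and the
isomorphisms.  In (a) the isomorphisms are smooth by elliptic regularity.
In (b), $\Theta_s$ varies continuously in $L^p$.  Its curvature, which is
locally $\olp(\theta_s \d z)$, is uniformly bounded.  So $\Theta_s$ is
bounded in $W^{1,p}$, and hence continuous in $C^0$.
\end{proof}

By part (b), a continuous family of polystable vortices gives, locally, a
continuous map to $B'$ and a continuous family of maps $\ti{u}_s$ to $\cY$.
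The converse also holds.  If $\ti{u}_s$ is continuous then the reductions
and the connections $\Theta_s$ vary continuously in $C^0(\Sigma)$.  The
equation $\nu = 0$ shows that the reductions vary continuously in $C^1$.
Identifying them with $P$ by polar decomposition gives connections $A_s$
varying continuously in $C^0$.

\step{Step 2: Balancing}

Perturb the equivariant symplectic form slightly and multiply it by a large
integer.  This gives an equivariantly closed form $\Omega_X + \Phi_X$ with
integral class, such that $\Omega_X$ tames $J$.  The Chern-Weil construction
with the connection $\mu$ turns it into a closed two-form on $Y_Q$.  Add the
pull-back of an area form $\varpi$ on $\Sigma$ with integer area, and call
the sum $\Omega$.  It is natural in $Q$.

For a polystable vortex, $\ti{u}^* \Omega$ equals $u^* \Omega_X$ on the
bubbles.  On the principal component it is the sum of $\Omega_X(\d_A u,\d_A
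u)$, of $\varpi$, and of a term bounded by $c_0 \max|\Phi_X| \Vol_\Sigma$.
For $\varpi$ large we obtain
\begin{equation} \label{positive}
\ti{u}^* \Omega \ge c \, |\d_A u|^2 + \tfrac12 v^* \varpi, \qquad
\tfrac12 \textstyle\int_\Sigma \varpi > g ,
\end{equation}
where $|\d_A u|^2$ is the energy density, viewed as a two-form on $C$.  The
integers $m_i = \int_{C_i} \ti{u}^* \Omega$ therefore form a weight, whose
ghosts are the constant bubbles.  Their sum $M$ depends only on $d$.  Since
they are topological, in a family they are induced from the central fiber as
in Section \ref{framed}.

With this value of $M$, put
\begin{gather*}
B = B' \times (B'')^\rho, \\
H = GL_N \times PGL_{M+1}, \qquad K = U(N) \times PU(M+1) .
\end{gather*}
A point $b \in B$ determines a bundle $Q$, a basis $\sigma_j$, a weighted
domain $C$, and a framing $f$.  Let $\cN$ be the space of pairs $(b,\ti{u})$,
where $\ti{u}: C \to Y_Q$ is a holomorphic lift of $v$ of class $d$ whose
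weight is that of $b$.  The group $H$ acts on $\cN$, and its orbits are the
isomorphism classes of polystable vortices.

A point of $Y_Q$ determines a Hermitian metric on the corresponding fiber of
$\cE_Q$.  Define $\beta = (\beta',\beta''): \cN \to i\fk$ by
$$ \beta' = \Big( \int_C \langle \sigma_j,\sigma_k \rangle_{\ti{u}} \, v^*
\Vol_\Sigma \Big)_{j,k} - I $$
and by \eqref{beta2} with $m = \ti{u}^* \Omega$.  The map $\beta$ is
$K$-equivariant.  Its entries are, up to constants, integrals over $C$ of
two-forms on $Y_Q \times \bP^M$ which depend smoothly on the point of $B'$.
The first component is unchanged by $PGL_{M+1}$ and the second by $GL_N$.  By
Gram-Schmidt and Lemma \ref{balance}, on each $H$-orbit $\beta$ vanishes
transversally along exactly one $K$-orbit.  Set $Z = \beta^{-1}(0) \subset
\cN$.

\step{Step 3: Classification of families}

Call a map from a manifold to $\cN$ {\em smooth} if it is smooth to $B$ and
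gives a smooth family of maps $\ti{u}$.  Consider a smooth family of
polystable vortices over $S$.  The pairs consisting of a basis of
$H^0(\cE_{Q_s})$ and a framing of $C_s$ form a smooth principal $H$-bundle
$F_H \to S$.  By Section \ref{framed} and Lemma \ref{bundles}(a), it has a
canonical smooth equivariant map to $\cN$.  By Proposition \ref{lifts}(b),
$\beta$ is smooth on $F_H$.  By Step 2 and the implicit function theorem, its
zero set is a smooth principal $K$-bundle $F \to S$, and this maps
equivariantly to $Z$.

Conversely, given a $K$-bundle with a smooth equivariant map to $Z$, we pull
back the tautological family by local sections and glue using the action of
$K$.  Framed bundles and framed domains have no automorphisms.  So the two
constructions are inverse to each other, on objects and on isomorphisms.  The
same argument applies to continuous families, using Lemma \ref{bundles}(b).
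The space $Z/K$ is metrizable and has the same convergent sequences as
$\ol{M}_n(P,X,d)$, so the two are homeomorphic.

\step{Step 4: Compactness}

Compactness of $Z$ can be deduced from \cite{ott}, but it is now easy to prove
directly.  Take a sequence of polystable vortices $(A_i,u_i)$ of class $d$.
Since $|F_{A_i}| \le c_0$, Uhlenbeck's theorem \cite{uh} gives a subsequence
for which, after gauge transformations, $A_i$ converges weakly in $W^{1,p}$
and strongly in $L^p$.  The limit satisfies the same curvature bound.  By
Lemma \ref{bundles}(b) the bundles are represented by a convergent sequence in
$B'$, and the maps $\ti{u}_i$ stay in a compact subset of $\cY$.  Their areas
are bounded: the reductions and the connections are bounded in $W^{1,p}$, and
\eqref{positive} bounds the energy of $u_i$ in terms of $M$.

Gromov's theorem states that stable maps of fixed genus with bounded area and
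images in a compact set, for a smoothly convergent sequence of almost complex
structures, have a convergent subsequence \cite{gr,is}.  The limit is a
polystable vortex of class $d$ by Proposition \ref{reduction}.  So a
subsequence extends to a continuous family over $\{0\} \cup \{1/i\}$.  Its
$K$-bundle from Step 3 is compact, which shows that $Z$ is compact.

\step{Step 5: Thickening}

Let $W = \Sigma \times \bP^M$ and $\phi = (v,f): C \to W$.  A {\em
perturbation} is a compactly supported smooth section $e$, over $\cY \times
\bP^M$, of the bundle of antilinear maps from $TW$ to the vertical tangent
bundle of $Y_Q \to \Sigma$.  Consider the equation for lifts of $v$,
\begin{equation} \label{perturbed}
\olp \ti{u} + e(\ti{u},f) \circ \d \phi = 0 .
\end{equation}
Let $\ti{J}$ be the product almost complex structure on $Y_Q \times \bP^M$ and
$\pi$ the projection to $W$.  As in Gromov's graph construction,
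\eqref{perturbed} says that $(\ti{u},f)$ is a lift of $\phi$ which is
holomorphic for $\ti{J} + 2 \ti{J} e \, \d\pi$.

Let $D_{\ti{u}}$ be the linearization of $\olp$ on sections of $\ti{u}^* \Tv
Y_Q$, at a point of $Z$.  We claim that the forms $e(\ti{u},f) \circ \d\phi$
span its cokernel.  On a tree of ghosts $D_{\ti{u}}$ is the operator $\olp$ on
a trivial bundle, which is surjective.  So each class in the cokernel has a
representative vanishing on the ghosts.  On the other components $\phi$ is an
injective immersion outside a finite set.  Every smooth form supported away
from this set, the nodes and the ghosts comes from a perturbation.  Such forms
are dense in $L^p$ of the non-ghost components, and the image of $D_{\ti{u}}$
is closed of finite codimension.  This proves the claim.

By the Peter-Weyl theorem, the cokernel at a given point is spanned by a
finite-dimensional $K$-invariant space of perturbations.  The spanning
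condition is open by Proposition \ref{lifts}(a), applied with the point of
$B'$ included among the parameters of the base.  Here one uses the local model
\eqref{model}, in which this parameter enters smoothly.  Since $Z$ is compact,
one finite-dimensional invariant space $E$ works on all of $Z$.

Let $T$ be the space of triples $(b,e,\ti{u}) \in B \times E \times
\{\text{lifts}\}$ solving \eqref{perturbed}, such that $\ti{u}$ has class $d$
and the weight of $b$, and the linearization in $(e,\ti{u})$ is surjective.
The last three conditions are open.  Apply Proposition \ref{lifts} with $S =
(B'')^\rho$ and $\Lambda = B' \times E$, after trivializing $\cY$ locally over
$B'$.  It shows that $T$ is a smooth manifold, that $T \to B$ is a submersion,
and that smooth maps to $T$ are the smooth families.  In particular the local
structures agree on overlaps, and $K$ acts smoothly.  The formulas of Step 2
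define $\beta$ on $T$, and it is smooth by Proposition \ref{lifts}(b).  Put
$$ V = E \oplus i\fk, \qquad \kappa = (e,\beta): T \to V .$$
Then $\kappa^{-1}(0) = Z$, and Step 3 gives part (a) of Theorem \ref{main}.

\step{Step 6: Linearization and orientation}

Fix a point of $Z$.  The tangent vectors to its $H$-orbit lie in $\ker \d e$,
and $\d\beta$ maps them onto $i\fk$.  So $\on{coker} \d\kappa \cong \on{coker}
\d e$.  Using only variations that fix the framed domain, we see that this is
a quotient of the cokernel of the linearization of $\olp \ti{u}$ in $\ti{u}$
and the point of $B'$.  Part (b) is therefore a consequence of:

\begin{lemma} \label{cokernel}
The linearization of $\olp \ti{u}$ on $T B' \oplus W^{1,p}(C,\ti{u}^* \Tv
Y_Q)$ has cokernel isomorphic to that of $D_{A,u}$.
\end{lemma}

\begin{proof}
By elliptic regularity we may use sections that are smooth on each component.
On a bubble the linearization splits.  It is the linearized Cauchy-Riemann
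operator of $u$, together with $\olp$ on a trivial bundle for the variations
of $\theta$, $\gamma G$ and $\psi$.  On a tree of bubbles the latter equations
are uniquely solvable for any value at the attaching point, so these variables
can be eliminated.

On the principal component, use an infinitesimal complex gauge transformation
to keep the reduction equal to $P$.  The variation of $\Theta$ is then a form
$\dot\mu + i\dot\nu$.  Its $(1,0)$-part is arbitrary.  Since $TB' \to
H^1(\on{ad} Q)$ is onto, its $(0,1)$-part is arbitrary up to infinitesimal
gauge transformations of $P$, and these preserve the equations.  So the image
is that of the linearization of \eqref{extended} in all of
$(\dot\mu,\dot\nu,\dot\psi,\dot{u})$.  At $\nu = \psi = 0$ this is the direct
sum of $D_{A,u}(\dot\mu,\dot{u})$ and
$$ (\dot\nu,\dot\psi) \mapsto (\d_A \dot\nu - \dot\psi \Vol_\Sigma, \ \dot\nu -
* \d_A \dot\psi) .$$
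The second operator is invertible, because $1 + \d_A^* \d_A$ is.
\end{proof}

The vertical tangent bundle of $Y_Q$ pulls back to the sum of $K_\Sigma \otimes
\on{ad} Q$, $\on{ad} Q$ and $u^* \Tv P(X)$.  The indices of the first two
summands cancel by Serre duality.  So $D_{\ti{u}}$ has index $(1-g) \dim X +
2(c_1^G(TX),d)$, and
$$ \dim T - \dim V - \dim K = \dim B - \dim H + \on{ind} D_{\ti{u}} = \delta .$$
Over the locus of smooth domains, $\det TT = \det TB \otimes \det E \otimes
\det D_{\ti{u}}$.  There $B$ is a complex manifold, and the determinant line of
a real Cauchy-Riemann operator on a closed surface is canonically oriented
\cite[Appendix A]{ms}.  Also $\fk \oplus i\fk$ is complex.  This orients $TT - V
- \fk$ over that locus.  Since $T \to B$ is a submersion, its complement is
locally a finite union of submanifolds of codimension two.  So the orientation
extends uniquely.

Evaluation at a marking is a smooth map $T \to \cY$.  The space $\cY$ carries a
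principal $G$-bundle with an equivariant map to $X$, which gives the evaluation
map to $[X/G]$.  The forgetful map is the composition of the smooth map $T \to
B''$ with the holomorphic map $B'' \to \ol{M}_n(\Sigma)$.  This proves (c).

\step{Step 7: Independence of choices}

Two charts are {\em equivalent} if they are related by a chain of the following
operations and their inverses:
\begin{enumerate}
\item replacing $T$ by an invariant neighborhood of $Z$;
\item replacing $(T,V)$ by $(\kappa_2^{-1}(0),V_1)$, if $V = V_1 \oplus V_2$ and
the component $\kappa_2$ is a submersion;
\item dividing by a direct factor of $K$ which acts freely on $T$ and trivially
on $V$.
\end{enumerate}

Take two sets of choices, indexed by $1$ and $2$.  Let $B_{12}$ parametrize
bundles and domains equipped with framings of both kinds.  It is a principal
$H_2$-bundle over a space which is \'etale over $B_1$, the extra discrete datum
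being the second weight.  Repeat Step 5 with $B_{12}$, with $W = \Sigma \times
\bP^{M_1} \times \bP^{M_2}$, and with $E = E_1 \oplus E_2$.  We obtain a chart
$T_{12}$ with group $K_1 \times K_2$, map $(e_1,\beta_1,e_2,\beta_2)$ and compact
zero set $Z_{12}$.

Since $E_1$ already spans the cokernels, $e_2$ is a submersion near $Z_{12}$.
There its zero set is an open part of the $H_2$-bundle of second framings over a
neighborhood of $Z_1$ in $T_1$.  The smooth structures agree, because both are
characterized by smooth families.  Over $Z_1$, the map $\beta_2$ vanishes
transversally along one $K_2$-orbit in each fiber.  By the implicit function
theorem and compactness, its zero set near $Z_{12}$ is a principal $K_2$-bundle
over a neighborhood of $Z_1$.  So $T_{12}$ is equivalent to $T_1$, and by symmetry
to $T_2$.  These operations respect the evaluation and forgetful maps.  They
respect orientations, since they remove $E_2$ from both $TT$ and $V$, and the
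complex space $\fk_2 \oplus i\fk_2$ from both $TT$ and $V \oplus \fk$.  This
proves (d) and completes the proof of Theorem \ref{main}. \qed

\subsection{Universal deformations and invariants}

A {\em deformation} is a germ of a smooth family with an identification of its
central fiber with the given vortex.  A deformation is {\em versal} if every
deformation is isomorphic to a pull-back of it, compatibly with the
identifications.  It is {\em universal} if the map and the isomorphism are unique.
The base of a versal deformation may be a closed subset of a manifold, and smooth
maps to it are then understood as maps to that manifold.

\begin{proof}[Proof of Corollary \ref{local}]
Let $z \in Z$ represent the vortex, with stabilizer $\Gamma$.  Choose a
$\Gamma$-invariant slice $T_0$ to the $K$-orbit of $z$.  Split $V$ equivariantly
as the image of $\d\kappa_z$ and a complement, and solve the equation in the first
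summand.  This identifies $Z \cap T_0$ with the zero set of a smooth
$\Gamma$-equivariant germ
$$ \ker \d\kappa_z / \fk z \to \on{coker} \d\kappa_z .$$
By Theorem \ref{main}(b), the target is zero if the vortex is regular.

By Theorem \ref{main}(a), a deformation over $(S,0)$ is a $K$-bundle $F \to S$ with
an equivariant map to $Z$ and a point of $F_0$ mapping to $z$.  Near $0$, the
preimage of $T_0$ is a principal $\Gamma$-bundle.  The ways of writing the
deformation as a pull-back from $Z \cap T_0$ correspond to the germs of sections of
this bundle through the given point.  Such a germ always exists, and it is unique
if $\Gamma$ is finite.  If $\Gamma$ is infinite, a one-parameter subgroup gives a
non-trivial automorphism of the constant deformation over $\R$.  So in that case no
deformation is universal.

Regularity is open by Lemma \ref{cokernel} and Proposition \ref{lifts}(a).  The
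regular stable points of $Z$ thus form a submanifold on which $K$ acts with finite
stabilizers.  The quotient is an oriented orbifold which represents smooth families
of regular stable vortices.  This property determines it independently of all
choices.
\end{proof}

\begin{remark}
Two fibers over $Z \cap T_0$ are isomorphic exactly when they are related by
$\Gamma$.  The proof also applies to continuous deformations, and in the stable case
the classifying map is smooth on any stratum over which the deformation is smooth.
So Corollary \ref{local} contains Theorem \ref{old}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{virtual}]
Shrink $T$ so that all stabilizers are finite.  Pull back the equivariant Thom class
of $V$ by $\kappa$ to $H^{\dim V}_K(T,T - Z;\Q)$.  Using the orientation, Poincar\'e
duality on the orbifold $T/K$ turns it into a linear functional on the \v{C}ech
cohomology $\check{H}^\delta(Z/K,\Q)$.  This is the virtual class.  The three
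operations of Step 7 preserve it, so it is canonical.  The invariants are its values
on classes pulled back by the evaluation and forgetful maps.

Given a path of data, restrict to a short interval on which one form $\Omega_X$ tames
all the almost complex structures.  Choose $c_0$, $L_1$ and $\varpi$ for the whole
interval, and include the path parameter in $\Lambda$.  Steps 1 to 6 then give an
oriented chart which submerses onto the interval, whose zero set is proper over it,
and whose fibers are charts for the individual data.  So the invariants are locally
constant.
\end{proof}

\subsection{The holomorphic gluing parameter}

\begin{proof}[Proof of Theorem \ref{sharp}]
The family $C_t$ is pulled back holomorphically from a Fulton-MacPherson space, after
adding markings.  In particular its gluing parameters are $O(|t|)$.  Consider the map
$\cF$ of \eqref{model} for lifts of $v$ to $Y_{Q_b}$, with $\Lambda = B'$.  We choose
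the data on $C^\circ$ to depend smoothly on the holomorphic coordinates of the base.
By Lemma \ref{cokernel}, the derivative of $\cF$ in $(\lambda,\xi)$ is surjective at
the given vortex.  By Proposition \ref{neck}(a) and (c),
$$ \Vert \cF(t,\lambda_0,0) \Vert = O(|t| \log(1/|t|)) .$$
The implicit function theorem gives zeros $(\lambda_t,\xi_t)$, continuous in $t$,
whose distance from $(\lambda_0,0)$ satisfies the same bound.  Proposition
\ref{neck}(a) and (c) extend the bound to compact parts of the necks away from the
nodes.  Identifying the reductions with $P$ as in Step 1 gives the first assertion.

For the second, let $G$ be trivial, $\Sigma = \bP^1$ and $X = (\bP^1)^3$.  Take a
product K\"ahler form which is standard on the polydisk of radius $3$ in $\C^3 \subset
X$.  Let $\chi$ be a cutoff function supported there and equal to $1$ on the polydisk
of radius $2$.  Define $J$ by equation \eqref{cr}, where the only non-zero entries of
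$q$ are
$$ q_{23}(u) = q_{32}(u) = \varepsilon \chi(u) \ol{u}_1 ,$$
and $\varepsilon > 0$ is small.  Since $q$ is symmetric and small, $J$ is compatible
with the symplectic form.  Let $C_t \subset \bP^1 \times \bP^1$ be the curve $xy = t$,
with $v = x$.  The map $u = (x,y,0)$ on $C_0$ is $J$-holomorphic: on the principal
component $\partial u_2 = \partial u_3 = 0$, and on the bubble $q = 0$.  It has no
automorphisms.  For $\varepsilon = 0$ it is regular, since $u^*TX$ is a sum of line
bundles of non-negative degree on each component.  So it is regular for small
$\varepsilon$.

On $N_t$, for small $t \ne 0$, there is the explicit solution
$$ U^t = \big( x, \ y - \varepsilon^2 t \ol{x}, \ - \varepsilon \ol{t} \log |x|^2 \big)
.$$
Indeed,
$$ \partial_{\ol{x}} U^t_2 = - \varepsilon^2 t = \varepsilon \ol{x} \, \ol{\partial_x
U^t_3}, \qquad \partial_{\ol{x}} U^t_3 = - \varepsilon \ol{t}/\ol{x} = \varepsilon
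\ol{x} \, \ol{\partial_x U^t_2} .$$
On $|x| = 1$ it equals $(x,(1-\varepsilon^2) t \ol{x},0)$.  On $|y| = 1$ it equals
$$ \big(t \ol{y}, \ (1 - \varepsilon^2 |t|^2) y, \ -2 \varepsilon \ol{t} \log|t| \big) .$$
Hence $\Pi U^t = \Pi u + O(|t|^2)$.

Let $u_t$ be any continuous deformation with domains $C_t$.  Let $\Delta(t)$ be the
maximum of $|u_t - u|$ over the annuli $1/2 \le |x| \le 2$ and $1/2 \le |y| \le 2$.
Interior elliptic estimates give $\Vert \Pi u_t - \Pi u \Vert \le c \Delta(t)$.  For
small $\varepsilon$ Proposition \ref{neck} applies, and its uniqueness and Lipschitz
statements give
$$ \sup\nolimits_{N_t} |u_t - U^t| \le c (\Delta(t) + |t|^2) .$$
On $|y| = 1$ the third component of $u_t$ is at most $\Delta(t)$ in absolute value,
while that of $U^t$ has absolute value $2 \varepsilon |t| \log(1/|t|)$.  Therefore
$\Delta(t) \ge c' |t| \log(1/|t|)$ for some $c' > 0$ and all small $t$.
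\end{proof}

\end{document}
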